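\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{The nearly linear vertex-reinforced random walk\\ spends almost all its time on three sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting occupation measure of the vertex-reinforced random walk on $\bZ$ with a nondecreasing weight $w(n)=n/\ell(n)$, where $\ell$ is slowly varying and increases to infinity. Almost surely, three consecutive sites are visited with frequencies $1/4$, $1/2$ and $1/4$. This holds even for the weights under which the range is infinite. The walk then visits all the other sites infinitely often, but with total frequency zero. The result proves a conjecture of Basdevant, Schapira and Singh. Unstable occupation profiles are ruled out by an argument resembling one from adaptive importance sampling: a small defensive term dominates the martingale noise and is then amplified by an order-preserving recursion.
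\end{abstract}

\section{Introduction}

Consider a walk on $\bZ$ that jumps to a neighbour with probability proportional to $w(k)$, where $k$ is the number of its past visits to that neighbour. This is the \textit{vertex-reinforced random walk} (VRRW) of Pemantle \cite{Pem92}. We ask how the walk divides its time among the sites when the weight is slightly sublinear, that is, when $w(n)=n/\ell(n)$ with $\ell$ slowly varying and increasing to infinity.

For such weights, Basdevant, Schapira and Singh \cite{BSS14b} found a criterion for the range to be finite. It holds for $\ell(n)=\exp((\log n)^\gamma)$ with $0<\gamma<1$, and it fails for
\begin{equation}\label{eq:example}
\ell(n)\sim\exp(\log n/\log\log n).
\end{equation}
In the introduction of \cite{BSS14b} they conjectured that a walk with the latter reinforcement is recurrent and yet spends asymptotically all of its time on three sites. No irreducible Markov chain behaves in this way, since positive recurrence is a class property.

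There are two obstacles. First, every profile $(p,\frac12,\frac12-p)$ on three consecutive sites is stationary to leading order, so the mass could slide along the lattice for ever. Second, the dynamics has spurious equilibria: the profile $(\frac12,\frac12)$ on a single edge, and profiles with several separate peaks.

Our treatment of these equilibria has a parallel in the work of Bianchi, Delyon, Portier and Priser \cite{BDPP24} on stochastic mirror descent. They study an order-preserving recursion with a spurious equilibrium at zero, and show that a small \textit{defensive} term eventually exceeds the martingale noise. This leaves a deterministic lower bound, which they keep positive by induction and then improve through an inequality for its lower limit. The VRRW has no built-in defensive term, but one can be inserted by delaying finitely many of the exponential clocks that drive the walk. We apply a similar argument to the difference between two walks with different delays, and find that at most one delay can lead to a given spurious equilibrium.

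\textbf{Related models.} For $w(n)=n+1$, the range is finite \cite{PV99} and exactly five sites are visited infinitely often \cite{Tar04}. Localization on four or five sites for other weights is studied in \cite{BSS14a,Sch19}. For $w(n)\sim n^\alpha$ with $\alpha<1$ the range is infinite \cite{Vol06}, and recurrence was proved for nondecreasing weights with $\alpha<1/2$ in \cite{CK14,Sin14}.

\textbf{Contribution and related results.} We prove the conjecture for every weight in the class of \cite{BSS14b} that has infinite range. We also identify the three frequencies and estimate the time spent elsewhere. These last two results hold throughout the class.

The closest earlier result is in \cite{BSS14b}. It concerns the regime of finite range, where a pattern with two balanced neighbours around a central site is constructed with positive probability. Our statement is almost sure, and it needs no boundary of the range to start from.

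Several tools are borrowed. The exponential embedding goes back to Rubin, see \cite{Dav90}. The version on oriented edges, its monotonicity and the balance relation at a site are due to Tarr\`es \cite{Tar04,Tar11}, who also used monotone perturbations to discard unstable patterns in the linear case. Sums of inverse conductances appear in \cite{Dav90,CK14}. Lemma~\ref{lem:sum} and the barrier function $\Phi_1$ below are modelled on estimates of \cite{BSS14b}.

\textbf{Outline.} Section~\ref{s2} constructs the walk and the defensive term. Section~\ref{s3} states the results and sketches the argument, and Section~\ref{s4} lists some remaining questions. The proofs are in the Appendix.

\section{The model}\label{s2}

Let $w:\bN\to(0,\infty)$ be nondecreasing. Set $X_0=0$, $\cF_n=\sigma(X_0,\dots,X_n)$ and $Z_n(x)=\#\{0\le j\le n:X_j=x\}$. The law of the VRRW is given by
\begin{equation}\label{eq:law}
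\bP(X_{n+1}=X_n\pm1\mid\cF_n)=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))}.
\end{equation}

Let $\xi^\pm_j(x)$, for $j\ge1$ and $x\in\bZ$, be independent exponential variables with mean one. Suppose that the walk is at $x$, and has so far jumped from $x$ exactly $k-1$ times to the right and $m-1$ times to the left. Denote by $\alpha_k(x)$ and $\beta_m(x)$ the current local times at $x+1$ and $x-1$. Each of them stays constant until the next jump from $x$ in the corresponding direction. Define the \textit{clocks}
\[
R_k(x)=\sum_{j=1}^k\frac{\xi_j^+(x)}{w(\alpha_j(x))},\qquad
L_m(x)=\sum_{j=1}^m\frac{\xi_j^-(x)}{w(\beta_j(x))},
\]
and let the walk jump to the right if and only if $R_k(x)<L_m(x)$. By lack of memory, this rule produces the law \eqref{eq:law}; see \cite{Tar11,BSS14a}.

Given a finite set $I\subset\bZ$ and a \textit{delay} $s\ge0$, let $X^s$ be the walk obtained on replacing $\xi_1^-(x)$ by $\xi_1^-(x)+s$ for all $x\in I$. The next proposition is a form of Tarr\`es's monotonicity. The number $\delta$ in it is our defensive term.

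\begin{prop}\label{prop:order}
Let $s<s'$. Let unprimed quantities refer to $X^s$ and primed ones to $X^{s'}$. Whenever both sides are defined,
\[
\alpha'_k(x)\ge\alpha_k(x),\qquad \beta'_k(x)\le\beta_k(x),\qquad R'_k(x)\le R_k(x),\qquad L'_k(x)\ge L_k(x).
\]
Moreover, there is a random $\delta>0$, not depending on $k$, such that $L'_k(x)\ge L_k(x)+\delta$ for $x\in I$.
\end{prop}

\section{Main results}\label{s3}

\subsection{Almost sure convergence}

We work under the standing hypothesis of \cite{BSS14b}.

\begin{assumption}\label{hyp}\
\begin{enumerate}[i)]
\item The weight $w$ is positive and nondecreasing.
\item The sequence $\ell(n)=n/w(n)$ is slowly varying, is eventually nondecreasing, and tends to infinity.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumption~\ref{hyp}, there is almost surely a site $\zeta\in\bZ$ such that
\[
\lim_{n\to\infty}\frac1n\big(Z_n(\zeta-1),\,Z_n(\zeta),\,Z_n(\zeta+1)\big)=\Big(\frac14,\frac12,\frac14\Big).
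\]
\end{theorem}

\subsection{Sketch of the proof}

Let $u_x$ count the jumps from $x$ to $x+1$. The two clocks at $x$ run together, so that
\[
\int\frac{du_x}{w(u_x+u_{x+1})}=\int\frac{du_{x-1}}{w(u_{x-1}+u_{x-2})}+\text{a convergent noise}.
\]
This system preserves order: raising the ratio $u_y/u_{y-1}$ at $y=x\pm1$ raises it at $y=x$. We construct a supersolution which dominates the noise with positive probability. By ergodicity, some translate of it does so almost surely, and the mass cannot escape to infinity.

We then examine the outermost peak on each side. Three possibilities remain: the profile of the theorem, two separate peaks that each carry a fraction of the time, or a single dominant edge.

To exclude the last two, suppose that two different delays both lead to the same one. The remaining noise tends to zero while $\delta$ stays fixed, so the difference between the walks obeys deterministic inequalities with a positive input. These inequalities make it grow faster than the common behaviour of the two walks permits. Fubini's theorem then shows that this behaviour has probability zero.

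\subsection{Recurrence and the time spent on the other sites}

Let us recall the criterion of \cite{BSS14b}. Extend $w$ by linear interpolation, let $\phi$ be the inverse of $t\mapsto\int_0^t dv/w(v)$, and put
\[
\mathcal G(f)(t)=\int_0^t \frac{w(\phi(f(v)))}{w(\phi(v))}\,dv .
\]
Let $i_\eta(w)$ be the least $n\ge2$ such that $\mathcal G^{n-1}(\eta\,\mathrm{Id})$ is bounded, and let $i_+(w)=\lim_{\eta\downarrow1/2}i_\eta(w)$. The main theorem of \cite{BSS14b} states that, under Assumption~\ref{hyp}, the range is almost surely finite if $i_+(w)<\infty$ and almost surely infinite otherwise. It is also shown there that $i_+(w)=\infty$ in the case \eqref{eq:example}. Theorem~\ref{th:main} and the following corollary therefore give the conjecture.

\begin{coro}\label{cor:rec}
If Assumption~\ref{hyp} holds and $i_+(w)=\infty$, then almost surely every site of $\bZ$ is visited infinitely often.
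\end{coro}

Define $W(k)=\sum_{j=1}^k1/w(j)$, and let $N_n=\sum_{|x-\zeta|\ge2}Z_n(x)$ be the time spent away from the three sites.

\begin{coro}\label{cor:rate}
Under Assumption~\ref{hyp}, $W(N_n)\sim W(n)/2$ almost surely. In the case \eqref{eq:example}, this gives $N_n=n(\log n)^{-\log2+o(1)}$.
\end{coro}

\section{Possible extensions}\label{s4}

The proof uses the monotonicity of $\ell$, through property (W3) below and Lemma~\ref{lem:sum}. We do not know whether Theorem~\ref{th:main} holds without it. The argument is also qualitative as regards the centre $\zeta$, and it would be interesting to find the tail of its law. Finally, Proposition~\ref{prop:order} relies on the order of $\bZ$, so other graphs would require a different way of propagating the defensive term.

\appendix

\section{Proofs}

\subsection{Notation}

Assumption~\ref{hyp} is in force throughout. The constants $c,C>0$ may be random and may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$ eventually. Properties (W1) and (W2) are standard facts on regular variation \cite[Section 1.5]{BGT}, and (W3) follows from the monotonicity of $\ell$.
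\begin{itemize}
\item[(W1)] $w(k)=k^{1+o(1)}$, and $w(\lfloor vk\rfloor)/w(k)\to v$ uniformly for $v$ in bounded subsets of $[0,\infty)$.
\item[(W2)] $W(\lfloor vk\rfloor)-W(k)=(\log v+o(1))\ell(k)$ for each $v>0$. The sequence $W$ is slowly varying, $\ell=o(W)$, and $W(jk)\le Cj^{1/4}W(k)$ for all $j,k\ge1$.
\item[(W3)] For $k$ large, $1\le j\le k$ and $h\ge0$, we have $\ell(j)\le\ell(k)$,
\[
W(k)-W(j)\le\ell(k)\log\frac kj,\qquad\text{and}\qquad \frac1{w(k)}-\frac1{w(k+h)}\le\frac h{k\,w(k)}.
\]
\end{itemize}

\textit{Edge $x$} means $\{x,x+1\}$. Let $u_x(n)$ be the number of jumps from $x$ to $x+1$ completed by time $n$. It differs by at most one from the number of reverse jumps. Put $z_x=u_{x-1}+u_x$, so that $|Z_n(x)-z_x(n)|\le1$. Let $t_x(k)=\min\{n:u_x(n)=k\}$, and record the two neighbouring counts at that time:
\[
\rho_x(k)=u_{x+1}(t_x(k)),\qquad\lambda_x(k)=u_{x-1}(t_x(k)).
\]
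Define
\begin{gather*}
Y_x^+(k)=\sum_{j=1}^k\frac1{w(j+\rho_x(j))},\qquad Y_x^-(k)=\sum_{j=1}^k\frac1{w(j+\lambda_x(j))},\\
P_x=W-Y_x^+,\qquad Q_x=W-Y_x^-,\qquad\sigma_x(k)=\sum_{j>k}\frac1{w(j+\lambda_x(j))\,w(j+\rho_x(j))}.
\end{gather*}
The sequences $P_x$ and $Q_x$ are nonnegative and nondecreasing.

Edge $x$ is \textit{infinite} if $u_x\to\infty$. It is \textit{right-thin} if $u_x$ is bounded or $u_x=o(u_{x-1})$, and \textit{left-thin} if $u_x$ is bounded or $u_x=o(u_{x+1})$. When edge $x$ is infinite, edge $x+1$ is right-thin exactly when $\rho_x(k)=o(k)$.

A nondecreasing sequence $f$ is \textit{sparse} if $\{i:f(2^i)\ge\varepsilon2^i\}$ has density zero for every $\varepsilon>0$. In that case $n\mapsto f(Cn)$ is sparse too. The law of the walk is invariant under reflection, and we use the mirror image of each statement freely.

\subsection{Proof of Theorem~\ref{th:main}}

\textbf{Step 1: The noise converges.}

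\begin{prop}\label{prop:noise}
Almost surely, the following holds for every $x$.
\begin{enumerate}[i)]
\item If edge $x$ is infinite, then $R_k(x)-Y_x^+(k)$ and $L_k(x+1)-Y_x^-(k)$ have finite limits, and so do
\begin{equation}\label{eq:bal}
Y_x^+(k)-Y_{x-1}^-(\lambda_x(k))\qquad\text{and}\qquad Y_x^-(k)-Y_{x+1}^+(\rho_x(k)).
\end{equation}
\item If edges $x-1$ and $x$ are infinite, then $R_{u_x(n)}(x)-L_{u_{x-1}(n)}(x)\to0$ and, for large $n$,
\begin{equation}\label{eq:sigma}
|\sigma_x(u_x(n))-\sigma_{x-1}(u_{x-1}(n))|\le\Big(\min_{|y-x|\le1}z_y(n)\Big)^{-1.4}.
\end{equation}
\end{enumerate}
\end{prop}

A realization with these properties is called \textit{regular}.

\medskip
\textbf{Step 2: The mass does not escape.}

\begin{prop}\label{prop:tight}
Almost surely, there is $x_0\ge1$ such that every edge $x>x_0$ is right-thin and $\sum_{x>x_0}u_x(n)\le2u_{x_0+1}(n)$ for all $n$.
\end{prop}

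Together with its mirror image, this shows that the time spent outside some finite interval is $o(n)$. A thin edge has $u_x=o(n)$. Hence there is a largest edge $b$ that is not right-thin, and a smallest edge $a$ that is not left-thin.

\medskip
\textbf{Step 3: The outermost peaks.}

\begin{prop}\label{prop:peak}
Almost surely, one of the following two cases occurs.
\begin{itemize}
\item[(I)] $u_{b-1}=o(u_b)$. We then set $b^*=b$.
\item[(II)] $\liminf u_{b-1}/u_b\ge1$. We then set $b^*=b-1$.
\end{itemize}
In both cases $u_{b^*}(n)\asymp n$ and $z_{b^*-1}$ is sparse. In case (II), if edge $b-3$ is left-thin, then edge $b-2$ is left-thin and $u_{b-1}\sim u_b$.
\end{prop}

The mirror statement defines $a^*\in\{a,a+1\}$, with $u_{a^*}(n)\asymp n$ and $z_{a^*+2}$ sparse.

\medskip
\textbf{Step 4: The spurious equilibria are avoided.}

\begin{prop}\label{prop:two}
Fix integers $p<q$. The event that $u_p(n)\asymp u_q(n)\asymp n$ while $z_{p+2}$ and $z_{q-1}$ are sparse has probability zero.
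\end{prop}

\begin{prop}\label{prop:one}
Fix an integer $e$. The event that edge $e$ is infinite, all edges $x>e$ are right-thin and all edges $x<e$ are left-thin has probability zero.
\end{prop}

\textbf{Step 5: Conclusion.} By Proposition~\ref{prop:two}, $a^*\ge b^*$ almost surely. Suppose that case (I) holds on both sides. Then $a\ge b$, while $u_a\asymp n$ forces $a\le b$. So $a=b$, which Proposition~\ref{prop:one} excludes.

By symmetry we may thus assume that case (II) holds on the right. Then $a\ge b^*-1=b-2$, so all edges $x\le b-3$ are left-thin. With $\zeta=b$, Proposition~\ref{prop:peak} gives
\begin{equation}\label{eq:final}
u_{\zeta-1}\sim u_\zeta,\qquad\text{edges $x>\zeta$ are right-thin},\qquad\text{edges $x<\zeta-1$ are left-thin}.
\end{equation}
By Step 2, all but $o(n)$ of the first $n$ jumps cross edge $\zeta-1$ or edge $\zeta$. Hence $u_{\zeta-1}(n)\sim u_\zeta(n)\sim n/4$, which proves the theorem. \qed

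\subsection{Proof of Proposition~\ref{prop:order}}

The inequalities for the clocks follow term by term from those for $\alpha$ and $\beta$. One may take for $\delta$ the minimum of $(s'-s)/w(\beta_1(x))$ over the sites of $I$ visited by $X^s$.

Suppose that an inequality for $\alpha$ or $\beta$ fails, and choose a failure whose unprimed term is defined at the earliest time. Say that $\alpha'_j(x)<\alpha_j(x)$. When these terms are defined, the two walks have made the same number $m$ of jumps from $x+1$ to $x$. We have $m\ge1$ because $\alpha_j(x)>0$. Hence, for some $k$, the primed walk made exactly $k-1$ right jumps from $x+1$ before its $m$-th left jump, and the unprimed walk made at least $k$. This means that
\[
L'_m(x+1)\le R'_k(x+1)\qquad\text{and}\qquad R_k(x+1)<L_m(x+1).
\]
All the unprimed terms in these sums were defined earlier, so $R'_k(x+1)\le R_k(x+1)$ and $L_m(x+1)\le L'_m(x+1)$. This is a contradiction. A failure $\beta'_j(x)>\beta_j(x)$ leads to the same contradiction at site $x-1$. \qed

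\subsection{Proof of Proposition~\ref{prop:noise}}

Almost surely, $\sum_{j\le k}(\xi_j^\pm(x)-1)=O(k^{2/3})$ for all $x$. Summation by parts then shows that
\begin{equation}\label{eq:abel}
\sum_j(\xi_j^\pm(x)-1)c_j\ \text{ converges for every nonincreasing positive sequence }c_j=O(j^{-3/4}).
\end{equation}
This applies to $1/w(\alpha_j(x))$ and $1/w(\beta_j(x))$, since $\alpha_j,\beta_j\ge j-1$. Moreover,
\[
\alpha_j(x)=j+\rho_x(j)+O(1),\qquad\beta_j(x+1)=j'+\lambda_x(j')+O(1),
\]
where $j'=j$ if $x\ge0$ and $j'=j-1$ if $x<0$. By (W3), the $O(1)$ terms cause summable errors. This gives the first two limits in i).

The jumps from $x$ occur in the order of the numbers $R_k(x)$ and $L_m(x)$, whose increments tend to zero. If both edges at $x$ are infinite, this gives the first claim of ii). If only one is infinite, its clock is bounded by the pending value of the other clock, so it converges. In either case the sequences \eqref{eq:bal} converge.

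For \eqref{eq:sigma}, define
\begin{equation}\label{eq:C}
C_n^\pm(x)=\sum_{j\ge n}\frac{\mathbf 1\{X_j=x,\ X_{j+1}=x\pm1\}}{w(Z_j(x))\,w(Z_j(x\pm1))}.
\end{equation}
Between two jumps along a given oriented edge, the local times at both of its ends increase. So these variables are bounded by a deterministic constant. By \eqref{eq:law}, $C_n^+(x)-C_n^-(x)=M_\infty-M_n$ for a bounded martingale $M$.

Let $z(n)$ be the minimum in \eqref{eq:sigma}, and let $T_i$ be the first time at which $z\ge2^i$. The squared increments of $M$ after $T_i$ sum to at most $2\sum_{j\ge2^i-1}w(j)^{-4}=2^{-3i+o(i)}$. By Doob's inequality and the Borel--Cantelli lemma, $\sup_{n\ge T_i}|M_n-M_{T_i}|\le2^{-1.45i}$ for large $i$. Hence $C_n^+(x)-C_n^-(x)=O(z(n)^{-1.45})$.

The crossings of an edge alternate in direction, and their terms in \eqref{eq:C} are nonincreasing. Therefore $|C_n^-(x)-C_n^+(x-1)|\le z(n)^{-2+o(1)}$. Finally, (W3) gives $|C_n^+(y)-\sigma_y(u_y(n))|\le z(n)^{-2+o(1)}$ for $y=x-1,x$. \qed

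\subsection{Proof of Proposition~\ref{prop:tight}}

Define the barrier functions
\[
\Phi_0(m)=2m,\qquad\Phi_1(m)=\max\{k:W(k)\le\tfrac9{10}W(m)\},\qquad\Phi_i(m)=\lfloor2^{-i}m\rfloor\quad(i\ge2).
\]
By (W2), $\Phi_1(m)=o(m)$. Let $\Psi_i(j)=\min\{m:\Phi_i(m)\ge j\}$ for $i\ge0$, and let $\Psi_{-1}=1$. Let $A_i(x)$ be the event that
\begin{equation}\label{eq:A}
\sum_{j=1}^k\frac{\xi_j^+(x)}{w(j+\Phi_{i+1}(j))}>\sum_{j=1}^m\frac{\xi_j^-(x)}{w(j-1+\Psi_{i-1}(j))}
\qquad\text{for all $m\ge1$ and $k>\Phi_i(m)$}.
\end{equation}

\textit{Each $A_i(x)$ has positive probability.} The variable $\xi_1^+(x)$ is unbounded and independent of the others. So it suffices to show that the difference of the two sides, at $k=\Phi_i(m)+1$, tends to $+\infty$ with $m$. By \eqref{eq:abel} we may replace every $\xi$ by one.

For $i\ge1$, the left side is then at least $(\frac45\cdot\frac9{10}+o(1))W(m)$ and the right side is at most $(\frac23+o(1))W(m)$. For $i=0$, (W3) gives $\Phi_1(j)/j\le\exp(-W(j)/(10\ell(j)))$ for large $j$. Lemma~\ref{lem:sum}, with $K$ arbitrarily large, yields $\sum_{j\le2m}\Phi_1(j)/(jw(j))=o(\ell(m))$. The difference is thus at least $W(2m)-W(m)-o(\ell(m))$, which tends to infinity.

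\textit{The sum of the $\bP(A_i(x)^c)$ is finite.} Let $S$ be the supremum over $k$ of the quantities $k^{-1}\sum_{j\le k}\xi_j^-(x)$ and $k/\sum_{j\le k}\xi_j^+(x)$. Then $\bP(S>t)\le C/t$, where the constants in this paragraph are deterministic. For the first quantity this is the maximal inequality for averages. For the second it follows by summing $\bP(\sum_{j\le k}\xi^+_j(x)<k/t)\le(k/t)^k/k!$ over $k$.

Let $i\ge3$, so that $m<2^ik$ in \eqref{eq:A}. By summation by parts, the left side of \eqref{eq:A} is at least $cW(k)/S$. By (W2), the right side is at most
\[
S\sum_{j\le m}\frac1{w(2^{i-1}j)}\le S\,2^{1-i}\,W(4^ik)\le CS\,2^{-i/2}\,W(k).
\]
Hence $\bP(A_i(x)^c)\le C2^{-i/4}$.

\textit{The barrier holds.} The events $A_i(x+i)$, $i\ge0$, are independent, so their intersection has positive probability. By ergodicity of the spatial shift, it occurs for some $x=x_0\ge1$ almost surely. We claim that
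\begin{equation}\label{eq:barrier}
u_{x_0+i}(n)\le\Phi_i(u_{x_0+i-1}(n))\qquad\text{for all }i,n\ge0.
\end{equation}
A first violation is caused by the $k$-th right jump from some $x=x_0+i$, with $k>\Phi_i(m)$ and $m=u_{x-1}\ge1$. Then $R_k(x)<L_m(x)$. Since \eqref{eq:barrier} held until that time, we have $\alpha_j(x)\le j+\Phi_{i+1}(j)$ for $j\le k$ and $\beta_j(x)\ge j-1+\Psi_{i-1}(j)$ for $j\le m$. This contradicts \eqref{eq:A}.

The bound on the sum follows from \eqref{eq:barrier}, as does the fact that edge $x_0+1$ is right-thin. Suppose that edge $x>x_0$ is right-thin and that edge $x+1$ is infinite. Then edge $x$ is infinite and $Y_x^-=o(W)$, whereas $Y_{x+1}^+\ge cW$ by \eqref{eq:barrier}. So \eqref{eq:bal} gives $W(\rho_x(k))=o(W(k))$, and edge $x+1$ is right-thin. We conclude by induction. \qed

\subsection{Proof of Proposition~\ref{prop:peak}}

We first show that a peak which occupies two edges stops advancing.

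\begin{lemma}\label{lem:trap}
In a regular realization, let edge $x$ be infinite and edge $x+2$ be right-thin. Suppose that, along some sequence $k\to\infty$, $\rho_x(k)/k$ tends to zero and $\lambda_x(k)/k$ stays bounded away from zero. Then, along the full sequence,
\[
\rho_x(k)=o(k),\qquad P_x(k)=o(\ell(k)),\qquad\liminf\lambda_x(k)/k\ge1 .
\]
\end{lemma}

\begin{proof}
We drop the index $x$ from $\rho$, $\lambda$ and $P$. Choose $\varepsilon\in(0,1/2]$ with $\lambda(k)\ge2\varepsilon k$ along the sequence. Put $\theta=\varepsilon/4$, and let $K\ge1$ satisfy $(2/\theta)\exp(-K/4)<1/2$. Take a large $k_0$ in the sequence with $W(k_0)-W(\rho(k_0))\ge K\ell(k_0)+1$. Let $k_1\le\infty$ be the first $k>k_0$ with $\lambda(k)<\varepsilon k$. Write $\Delta$ for increments between $k_0$ and $k$, where $k_0<k\le k_1$.

By (W1), $\Delta Y_x^-\le(1-2\theta)\Delta W$. Since edge $x+2$ is right-thin, $\Delta(W\circ\rho)\le(1+\theta)\Delta(Y_{x+1}^+\circ\rho)$; both sides vanish if $\rho$ is bounded. So \eqref{eq:bal} gives $\Delta(W\circ\rho)\le(1-\theta)\Delta W+1$, and
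\begin{equation}\label{eq:d}
W(k)-W(\rho(k))\ge d(k):=K\ell(k_0)+\theta\Delta W .
\end{equation}
By (W3), $\rho(k)/k\le\exp(-d(k)/\ell(k))$. By (W3) again and Lemma~\ref{lem:sum},
\begin{equation}\label{eq:DP}
\Delta P\le\sum_{k_0<j\le k}\frac{\rho(j)}{j\,w(j)}\le\frac2\theta\exp(-K/4)\,\ell(k).
\end{equation}
The other relation in \eqref{eq:bal} gives $\Delta(W\circ\lambda)\ge\Delta(Y^-_{x-1}\circ\lambda)\ge\Delta W-\Delta P-1$. Hence
\[
W(k)-W(\lambda(k))\le\Big(\log\frac1{2\varepsilon}+\frac12\Big)\ell(k)+1 .
\]
At $k=k_1$, the left side would be at least $(\log(1/\varepsilon)-o(1))\ell(k)$. Since $\log2>1/2$, we get $k_1=\infty$ when $k_0$ is large.

Now $d/\ell\to\infty$, so \eqref{eq:d} gives $\rho(k)=o(k)$. Since $K$ is arbitrarily large and $\ell\to\infty$, \eqref{eq:DP} gives $P=o(\ell)$. Finally $W(k)-W(\lambda(k))\le P(k)+O(1)$, and (W2) gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peak}]
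Edge $b$ is infinite and $\rho_b(k)=o(k)$. If $\lambda_b(k)=o(k)$, we are in case (I). Otherwise Lemma~\ref{lem:trap} applies at $b$, and gives case (II) together with $P_b=o(\ell)$. Write $e=b^*$ in either case.

\textit{The left side of edge $e$ in case (II).} Here edge $e$ is infinite and $\rho_e(k)\le(1+o(1))k$. By \eqref{eq:bal},
\begin{equation}\label{eq:Q}
Q_e(k)=W(k)-W(\rho_e(k))+o(\ell(k)).
\end{equation}
Since edge $b$ is not right-thin, there is no sequence as in Lemma~\ref{lem:trap} for $x=e$. So for each $\varepsilon>0$, the ratio $\rho_e(k)/k$ is bounded away from zero over the large $k$ with $\lambda_e(k)\ge\varepsilon k$. By \eqref{eq:Q},
\begin{equation}\label{eq:Qup}
\lambda_e(k)\ge\varepsilon k\quad\Longrightarrow\quad Q_e(k)\le C_\varepsilon\ell(k)\qquad\text{for large $k$}.
\end{equation}
On the other hand, for a fixed integer $\Lambda\ge2$, (W1) and (W2) give
\begin{equation}\label{eq:Qlow}
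\lambda_e(j)\ge\varepsilon j\text{ on }[k,\Lambda k]\quad\Longrightarrow\quad Q_e(\Lambda k)-Q_e(k)\ge\Big(\frac{\varepsilon\log\Lambda}{1+\varepsilon}-o(1)\Big)\ell(k).
\end{equation}
If $\lambda_e(k)\ge\Lambda k$, both implications apply with $\varepsilon=1$, the first one at $\Lambda k$. This is impossible for large $\Lambda$, so $\lambda_e(k)=O(k)$.

If $\lambda_e(k)\ge\varepsilon k$, we use \eqref{eq:Qup}, and \eqref{eq:Qlow} with $\varepsilon/2$ and $\Lambda=2$. They show that $Q_e(2k)$ is positive and at least $(1+c_\varepsilon)Q_e(k)$. As $Q_e(k)\le W(k)=k^{o(1)}$, it follows that $\lambda_e$ is sparse.

\textit{Consequences in both cases.} We now know that $\lambda_e$ and $\rho_e$ are $O(k)$ and that $\lambda_e$ is sparse. Lemma~\ref{lem:macro} and Step 2 give $u_e(n)\asymp n$. Also $u_{e-1}$ is sparse, because $u_{e-1}(n)\le\lambda_e(n+1)$.

Choose an integer $C$ with $u_e(Cn)-u_e(n)\ge n$ for large $n$. Between times $n$ and $Cn$, the sum $Y_e^+(u_e)$ increases by at least $c\ell(n)$. By \eqref{eq:bal}, so does $Y^-_{e-1}(u_{e-1})$, whose new terms are at most $1/w(z_{e-1}(n))$. Hence $z_{e-1}(n)\ge\varepsilon n$ implies $u_{e-1}(Cn)\ge c\varepsilon n$ for large $n$. Thus $z_{e-1}$ is sparse.

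\textit{The last assertion.} In case (II), $\rho_e(k)/k$ does not tend to zero. By \eqref{eq:Q}, $Q_e(k)\le C\ell(k)$ for infinitely many $k$. Fix $\Lambda$ and take such a $k$ large. Then $Q_e(j)\le2C\ell(j)$ on $[k/\Lambda,k]$, so \eqref{eq:Q} gives $\rho_e(j)\ge\exp(-3C)\,j$ on that interval. By \eqref{eq:Qlow}, the minimum of $\lambda_e(j)/j$ on the same interval is arbitrarily small when $\Lambda$ is large.

If edge $e-2=b-3$ is left-thin, the mirror image of Lemma~\ref{lem:trap} therefore applies at $e$. It gives $\lambda_e(k)=o(k)$ and $\liminf\rho_e(k)/k\ge1$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

Take $I=\{p+1,\dots,q\}$. By Lemma~\ref{lem:fubini}, it suffices to reach a contradiction when $X^s$ and $X^{s'}$, with $s<s'$, are both regular and in the event. We use the notation of Proposition~\ref{prop:order}, which gives $\rho'_y\ge\rho_y$ and $\lambda'_y\le\lambda_y$. All the edges $p\le y\le q$ are infinite for both walks.

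With a large time $n$ of the primed walk we associate two times of the unprimed walk,
\[
t=t(n)=t_p(u'_p(n)),\qquad\bar t=\bar t(n)=t_q(u'_q(n)+1).
\]
Then $t\asymp\bar t\asymp n$, and
\begin{equation}\label{eq:sandwich}
u_y(t)\le u'_y(n)\le u_y(\bar t)\qquad(p\le y\le q).
\end{equation}
Indeed, at time $t_p(k)$ we have $u_{p+1}=\rho_p(k)$ and $u_{y+1}=\rho_y(u_y+1)$ for $p<y<q$. So $u_y(t_p(k))\le u'_y(t'_p(k))$ by induction on $y$. Likewise, at time $t_q(k)$ we have $u_{y-1}=\lambda_y(u_y)$ for $p<y\le q$, so $u_y(t_q(k))\ge u'_y(t'_q(k))$.

We measure the difference between the walks by
\[
G(n)=\sigma_p(u_p(t))-\sigma_p(u_p(\bar t)),\qquad\text{so that}\quad 0\le G(n)\le n^{-1+o(1)}.
\]
Let $z(n)=\min_{p\le x\le q+1}z_x(n)$. By \eqref{eq:sigma},
\begin{equation}\label{eq:common}
\sigma_y(u_y(t))-\sigma_y(u_y(\bar t))=G(n)+O(z(t)^{-1.4})\qquad(p\le y\le q).
\end{equation}

\textit{The defensive term dominates the noise.} Let $x\in I$. By \eqref{eq:sandwich} and Propositions~\ref{prop:order} and~\ref{prop:noise}, the clocks at $x$ satisfy
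\[
R_{u_x(\bar t)}\ge R'_{u'_x(n)}=L'_{u'_{x-1}(n)}+o(1)\ge L_{u_{x-1}(t)}+\delta+o(1)=R_{u_x(t)}+\delta+o(1).
\]
So $Y_x^+(u_x(\bar t))-Y_x^+(u_x(t))\ge\delta/2$ for large $n$. The left side of \eqref{eq:common} at $y=x$ is then at least $\delta/(2w(z_x(\bar t)))$. Since $z_p\asymp z_{q+1}\asymp n$, we have $\min_{x\in I}z_x\le Cz$. Therefore
\begin{equation}\label{eq:Glow}
G(n)+Cz(t)^{-1.4}\ge c/z(\bar t).
\end{equation}
We combine this with the upper bound on $G$ and the fact that $z\to\infty$. For some integer $A\ge2$ and all large $n$,
\[
z(An)\ge c\min\big(n^{0.95},z(n)^{1.4}\big)\ge\min\big(cn^{0.95},Az(n)\big).
\]
Induction along the powers of $A$ gives $z(n)\ge cn^{0.95}$. By \eqref{eq:sandwich}, the same bound holds for the primed walk. All the errors coming from \eqref{eq:sigma} are thus $O(n^{-1.3})$, and \eqref{eq:Glow} yields
\begin{equation}\label{eq:Gn}
G(n)\ge c/n\qquad\text{for large $n$}.
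\end{equation}

\textit{A recursion for $G$.} By \eqref{eq:sigma}, applied to each walk,
\[
G(n)=\sigma_p(u'_p(n))-\sigma_q(u'_q(n))+O(n^{-1.3}),\qquad
\sigma'_p(u'_p(n))-\sigma'_q(u'_q(n))=O(n^{-1.3}).
\]
Subtracting, we obtain
\[
G(n)=(\sigma_p-\sigma'_p)(u'_p(n))+(\sigma'_q-\sigma_q)(u'_q(n))+O(n^{-1.3}).
\]
Since $\lambda'_p\le\lambda_p$, (W3) bounds the $j$-th term of the first difference by $(\rho'_p(j)-\rho_p(j))/(jw(j)^2)$. Put $m=t'_p(j)>n$, so that $m\asymp j$. By \eqref{eq:sandwich} and \eqref{eq:common} at time $m$,
\begin{align*}
\rho'_p(j)-\rho_p(j)&\le u_{p+1}(\bar t(m))-u_{p+1}(t(m))\\
&\le C\,w(m)\,w(z_{p+2}(Cm))\,\big(G(m)+m^{-1.3}\big).
\end{align*}
Since $\rho'_q\ge\rho_q$, the $j$-th term of the second difference is at most $(\lambda_q(j)-\lambda'_q(j))/(jw(j)^2)$. With $m=t'_q(j)$, we find in the same way
\begin{align*}
\lambda_q(j)-\lambda'_q(j)&\le u_{q-1}(\bar t(m))-u_{q-1}(t(m))\\
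&\le C\,w(m)\,w(z_{q-1}(Cm))\,\big(G(m)+m^{-1.3}\big).
\end{align*}
Set $\mu(m)=C\,[w(z_{p+2}(Cm))+w(z_{q-1}(Cm))]/w(m)$, which is bounded. We have shown that
\[
G(n)\le Cn^{-1.3}+F(n),\qquad\text{where}\quad F(n)=\sum_{m>n}\frac{\mu(m)}m\,G(m).
\]
By sparseness and (W1), $\sum_{m\le n}\mu(m)/m=o(\log n)$. So $\Pi_n=\prod_{m\le n}(1+\mu(m)/m)$ is $n^{o(1)}$. The last display gives
\[
\Pi_{n-1}F(n-1)\le\Pi_nF(n)+C\,\Pi_n\,n^{-2.3}.
\]
Moreover $\Pi_nF(n)\to0$, because $G(n)\le n^{-1+o(1)}$. Summing, we get $F(n)\le n^{-1.3+o(1)}$. Hence $G(n)\le n^{-1.3+o(1)}$, which contradicts \eqref{eq:Gn}. \qed

\subsection{Proof of Proposition~\ref{prop:one}}

We drop the index $e$ from $\rho,\lambda,P,Q$, and first study one regular walk in the event.

\textit{The two sides are comparable.} Since $\rho$ and $\lambda$ are $o(k)$, we have $Y_e^\pm\sim W$. By \eqref{eq:bal}, edges $e\pm1$ are infinite. Lemma~\ref{lem:trap} at $e+1$ and its mirror image at $e-1$ give $P_{e+1}=o(\ell)$ and $Q_{e-1}=o(\ell)$. So \eqref{eq:bal} becomes
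\begin{equation}\label{eq:PQ}
Q(k)=W(k)-W(\rho(k))+o(\ell(k)),\qquad P(k)=W(k)-W(\lambda(k))+o(\ell(k)).
\end{equation}
In particular, $P/\ell$ and $Q/\ell$ tend to infinity. Put
\[
\ell_i=\ell(2^i),\qquad p_i=\frac{\rho(2^i)}{w(2^i)},\qquad q_i=\frac{\lambda(2^i)}{w(2^i)},\qquad\bar P_i=\sum_{j<i}p_j,\qquad\bar Q_i=\sum_{j<i}q_j .
\]
By Lemma~\ref{lem:incr} and (W3), $p_i/4\le P(2^{i+1})-P(2^i)\le2p_{i+1}$ for large $i$. Since $p_i=o(\ell_i)$, this gives
\begin{equation}\label{eq:bar}
\big(\tfrac14-o(1)\big)\bar P_i\le P(2^i)\le(2+o(1))\bar P_i,\qquad \bar P_i/\ell_i\to\infty.
\end{equation}
The same holds for $Q$ and $\bar Q$.

Suppose that $\bar Q_i\ge20\bar P_i$ for some sufficiently large $i$. By \eqref{eq:PQ} and \eqref{eq:bar}, we have $W(\lambda(2^i))-W(\rho(2^i))\ge\bar Q_i/10$. Then (W3) gives
\[
p_i\le q_i\exp\big(-\bar Q_i/(10\ell_i)\big)\le q_i/20 .
\]
So $\bar Q_{i+1}\ge20\bar P_{i+1}$, and these inequalities persist for all later indices. Comparing a sum with an integral, we get
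\[
\bar P_i\le C+\sum_{j<i}q_j\exp\big(-\bar Q_j/(10\ell_i)\big)\le C\ell_i ,
\]
contrary to \eqref{eq:bar}. By symmetry, we conclude that
\begin{equation}\label{eq:comparable}
P(2^i)\asymp Q(2^i).
\end{equation}

\textit{The defensive term dominates the noise.} Take $I=\{e,e+1\}$. In view of Lemma~\ref{lem:fubini}, suppose that $X^s$ and $X^{s'}$, with $s<s'$, are both regular and in the event. By Propositions~\ref{prop:order} and~\ref{prop:noise},
\begin{align*}
W(\rho'(k))-W(\rho(k))&\ge R_{\rho'(k)}(e+1)-R_{\rho(k)}(e+1)-o(1)\\
&\ge L'_k(e+1)-L_k(e+1)-o(1),\\
W(\lambda(k))-W(\lambda'(k))&\ge L_{\lambda(k)}(e)-L_{\lambda'(k)}(e)-o(1)\\
&\ge R_k(e)-R'_k(e)+\delta-o(1).
\end{align*}
Both lower bounds are at least $\delta-o(1)$. Up to convergent sequences, they equal $(Q-Q')(k)$ and $(P'-P)(k)$ respectively, and these two differences are nondecreasing. Fix a large $k_0$ and define
\begin{align*}
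d^-(k)&=\delta/2+(Q-Q')(k)-(Q-Q')(k_0),\\
d^+(k)&=\delta/2+(P'-P)(k)-(P'-P)(k_0).
\end{align*}
For all $k\ge k_0$ we obtain the noise-free inequalities
\[
W(\rho'(k))-W(\rho(k))\ge d^-(k)>0,\qquad W(\lambda(k))-W(\lambda'(k))\ge d^+(k)>0 .
\]

\textit{Amplification.} By (W3), these inequalities imply $\rho'-\rho\ge\rho\,d^-/\ell$ and $\lambda-\lambda'\ge\lambda'd^+/\ell$. Write $d_i^\pm=d^\pm(2^i)$. For large $i$, Lemma~\ref{lem:incr} gives
\[
d_{i+1}^+-d_i^+\ge\frac{p_i\,d_i^-}{5\ell_i},\qquad d_{i+1}^--d_i^-\ge\frac{q'_i\,d_i^+}{5\ell_i}.
\]
Let $\kappa_i=\min(d_i^+/\bar P_i,\ d_i^-/\bar Q'_i)>0$. Eventually $\bar P_i\ge10\ell_i$ and $\bar Q'_i\ge10\ell_i$, so that
\[
d_{i+1}^+-d_i^+\ge2\kappa_i(\bar P_{i+1}-\bar P_i),\qquad d_{i+1}^--d_i^-\ge2\kappa_i(\bar Q'_{i+1}-\bar Q'_i).
\]
Thus $\kappa_i$ is eventually nondecreasing, and its limit $\kappa$ is positive. Since $\bar P_i$ and $\bar Q'_i$ tend to infinity, the same inequalities give $\kappa\ge2\kappa$. Hence $\kappa=\infty$.

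But $d^+\le P'+C$ and $d^-\le Q+C$. By \eqref{eq:bar}, both $P'(2^i)/P(2^i)$ and $Q(2^i)/Q'(2^i)$ tend to infinity. This is incompatible with \eqref{eq:comparable} holding for both walks. \qed

\subsection{Proof of Corollary~\ref{cor:rec}}

The range is infinite by \cite{BSS14b}, and $\zeta$ is visited infinitely often. By symmetry, we may suppose that all edges $x\ge\zeta$ are infinite. We prove the following by induction on $i\ge0$, with $x=\zeta+1+i$ and $y=\zeta-1-i$:
\begin{equation}\label{eq:ind}
\text{edge $y$ is infinite,}\qquad\text{and}\qquad k+\rho_y(k)=o(\lambda_x(k)).
\end{equation}
For $i=0$, this follows from \eqref{eq:final}.

Assume \eqref{eq:ind}. By \eqref{eq:bal} and \eqref{eq:final}, $W(\rho_x(k))\sim Y_x^-(k)$, and both tend to infinity. By \eqref{eq:ind} and (W1), $Y_x^-=o(Y_y^+)$. By \eqref{eq:bal} again, $W(\lambda_y(k))\ge Y_y^+(k)-O(1)$. For each integer $A\ge1$ we also have $Y_x^-(Ak)\le AY_x^-(k)$, since the terms are nonincreasing. Therefore
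\[
\rho_x(Ak)<\lambda_y(k)\qquad\text{for large $k$},
\]
and in particular edge $y-1$ is infinite.

Take $k=\rho_{y-1}(j)$ with $j$ large. Then $\lambda_y(k)\le j$, so $\rho_x(Ak)<j$, which implies $\lambda_{x+1}(j)\ge A\rho_{y-1}(j)$. Moreover $j=o(\lambda_{x+1}(j))$ by \eqref{eq:final}. As $A$ is arbitrary, \eqref{eq:ind} holds for $i+1$. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

By \eqref{eq:final}, $Y_\zeta^-\sim W/2$. So \eqref{eq:bal} shows that edge $\zeta+1$ is infinite and that $W(\rho_\zeta(k))\sim W(k)/2$. Hence $W(u_{\zeta+1}(n))\sim W(n)/2$, and the same holds for $u_{\zeta-2}$. By \eqref{eq:final} and Proposition~\ref{prop:tight}, $N_n\asymp u_{\zeta+1}(n)+u_{\zeta-2}(n)$. The first claim follows because $W$ is slowly varying.

In the case \eqref{eq:example}, we have $\log W(n)=h(\log n)+o(1)$ with $h(t)=t/\log t+\log\log t$. Since $h'(t)\sim1/\log t$, the first claim gives $\log n-\log N_n\sim(\log2)\log\log n$. \qed

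\section{Technical results}

\begin{lemma}\label{lem:sum}
Let $\theta\in(0,1)$ and $K\ge1$. Let $k_0$ be large enough, and put $d(j)=K\ell(k_0)+\theta(W(j)-W(k_0))$. Then, for all $k\ge k_0$,
\[
\sum_{k_0<j\le k}\frac{\exp(-d(j)/\ell(j))}{w(j)}\le\frac2\theta\exp(-K/4)\,\ell(k).
\]
\end{lemma}

\begin{proof}
We first check that $d(j)\ge K\ell(j)/2$ for $j\ge k_0$. Let $\Lambda=\exp(K/\theta)$. If $j\le\Lambda k_0$, then $\ell(j)\le2\ell(k_0)$. If $j>\Lambda k_0$, then (W2) gives $W(j)-W(k_0)\ge\frac12\ell(j)\log\Lambda$.

Consequently $\exp(-d(j)/\ell(j))\le\exp(-K/4)\exp(-d(j)/(2\ell(k)))$ for $j\le k$. As $1/w(j)=W(j)-W(j-1)$, the sum is at most $\exp(-K/4)\int_0^\infty\exp(-\theta v/(2\ell(k)))\,dv$.
\end{proof}

\begin{lemma}\label{lem:incr}
Let $f\le g$ be sequences in $\bN$, with $f$ nondecreasing and $g(k)=o(k)$. For large $k$,
\[
\sum_{k<j\le2k}\Big(\frac1{w(j+f(j))}-\frac1{w(j+g(j))}\Big)\ge\frac h{4w(k)},\qquad\text{where }h=\min_{k<j\le2k}(g(j)-f(j)).
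\]
\end{lemma}

\begin{proof}
Put $D(i)=1/w(i)-1/w(i+h)\ge0$. The left side is at least $\sum_{k<j\le2k}D(j+f(j))$. The integers $j+f(j)$ are distinct, and they cover all but at most $f(2k)=o(k)$ points of $(k,2k]$. At each omitted point, $D(i)\le h/(kw(k))$ by (W3). Finally, by telescoping and (W1),
\[
\sum_{k<i\le2k}D(i)\ge h\Big(\frac1{w(k+h)}-\frac1{w(2k)}\Big)=\Big(\frac12+o(1)\Big)\frac h{w(k)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:macro}
Almost surely, if edge $x$ is infinite and $\lambda_x(k)+\rho_x(k)=O(k)$, then $u_y=O(u_x)$ for every $y$.
\end{lemma}

\begin{proof}
By symmetry, let $y<x$. The event in question is covered by the events
\[
E_K=\big\{u_x\to\infty\text{ and }Z_n(x)+Z_n(x+1)\le K(u_x(n)+1)\text{ for all }n\big\},\qquad K\in\bN.
\]
Let $V(k)=\sum_{j\ge k}w(j)^{-2}$, which is regularly varying with index $-1$. Recall \eqref{eq:C}. On $E_K$ we have $C_n^+(x)\ge c_KV(u_x(n)+1)$, with $c_K>0$ deterministic.

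Suppose that $X_n=y+1$, and let $v\ge y+1$. After time $n$, every jump from $v+1$ to $v$ follows a jump from $v$ to $v+1$ whose term in \eqref{eq:C} is at least as large. So $C_n^-(v+1)\le C_n^+(v)$. Since $\bE[C_n^+(v)\mid\cF_n]=\bE[C_n^-(v)\mid\cF_n]$ for all $v$, induction gives
\[
\bE[C_n^+(x)\mid\cF_n]\le\bE[C_n^-(y+1)\mid\cF_n]\le V(u_y(n)).
\]
Thus $c_KV(u_x(n)+1)\,\bP(E_K\mid\cF_n)\le V(u_y(n))$ whenever $X_n=y+1$. By L\'evy's zero--one law, $\bP(E_K\mid\cF_n)\to1$ almost surely on $E_K$. So $u_y=O(u_x)$ along the times at which $u_y$ increases, and hence along all times.
\end{proof}

\begin{lemma}\label{lem:fubini}
Let $E$ be a measurable set of paths, and let $I$ be finite and nonempty. Suppose that, for every realization of the variables $\xi$, there is at most one $s\ge0$ for which $X^s$ is regular and belongs to $E$. Then $\bP(X\in E)=0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\bP(X^s\text{ is regular and in }E)=0$ for almost every $s$. By lack of memory, the delayed variables have the law of the original ones conditioned on $B_s=\{\min_{x\in I}\xi_1^-(x)>s\}$. Since $X$ is almost surely regular, $\bP(\{X\in E\}\cap B_s)=0$ for almost every $s$. We conclude by letting $s\downarrow0$ along such values.
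\end{proof}

\end{document}
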